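\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\MMS}{\textnormal{MMS}}
\newcommand{\APS}{\textnormal{APS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\mainstatement}{Suppose that each agent has an additive valuation
with at most two distinct item values, which may depend on the agent and may
have any signs. Then an exact MMS allocation exists, and a polynomial-time
algorithm finds one. In particular, this holds for personalized bivalued goods
and for personalized bivalued chores.}

\title{A Short Proof of Exact MMS Existence\\
under Personalized Bivalued Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
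Zhang recently proved that exact maximin share (MMS) allocations exist, and can
be found in polynomial time, for additive goods and for additive chores when
each agent uses only two item values of her own. We give a proof of about one
page. We solve a linear program with one equation per agent and one further
equation, round up at most one number, and let the agents pick items in two
passes. The argument never uses the signs of the values, so it covers goods,
chores, and mixtures of the two at once.
\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible items must all be distributed among $n$ agents
with additive valuations. The maximin share (MMS) of an agent, introduced by
\citet{Budish}, is the value she can secure by splitting the items into $n$
bundles and keeping the worst one. An exact MMS allocation gives this much to
all agents simultaneously. Some instances have no such allocation, whether the
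items are goods \citep{KPW} or chores \citep{ARSW}.

An instance is \emph{personalized bivalued} if each agent uses at most two item
values, which she may choose independently of the others. Exact MMS allocations
were first obtained when the two values are common to all agents \citep{Feige},
and when each agent's values have an integer ratio \citep{EPS}. For chores with
arbitrary value pairs, \citet{GHS} gave a $15/13$-approximation. \citet{Zhang}
then proved exact existence and polynomial-time computability for the whole
class, both for goods and for chores.

To our knowledge, Zhang's is the only earlier proof. It reduces to positive,
identically ordered valuations and relaxes each agent's demand for items to a
convex envelope. It then builds $n$ candidate solutions from an extreme point
of a transportation polytope, rounds them jointly by a circulation, and bounds
the loss with a forest argument. One candidate is selected by averaging and
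realized through Hall's theorem. Chores require a parallel argument with
concave envelopes. We replace these steps with one small linear program and a
greedy procedure.

\begin{center}
\setlength{\fboxsep}{8pt}%
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Main result.}
Zhang's theorems for goods and chores, including the polynomial running time,
follow by rounding a single number in the solution of a linear program with
$n+1$ equations. The same proof allows values of arbitrary signs.
\end{minipage}}
\end{center}

\subsection{Technical Highlights}

\paragraph{Sizes and quotas.}
Call an item \emph{preferred} by agent $i$ if it has her higher value, and let
$\theta_i$ be the number of such items. We promise her exactly $s_i$ items, of
which at least a \emph{quota} $r_i\le s_i$ are preferred. Integral promises can
be kept greedily whenever $\sum_i s_i=m$ and $\sum_i r_i/\theta_i\le1$. Since
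the size is exact, an extra preferred item can only replace a worse item. This
is why goods and chores need no separate treatment.

\paragraph{One fractional agent.}
If every agent asks for the average bundle of her MMS partition, then $s_i=m/n$
and $r_i=\theta_i/n$, so both conditions hold fractionally. We let the agents
reweight their bundles, keeping the first condition as a constraint and using
the second as the objective. Only one constraint links different agents, so at
an optimal vertex at most one agent still mixes bundles. Her size is an integer
because the sizes sum to $m$. Rounding up her quota adds less than one item,
which cannot violate an integral bound on the supply.

\paragraph{What is borrowed.}
Quotas of preferred items, the ordering of agents by $\theta_i$, averaging over
an MMS partition, and the use of an extreme point all appear in \citet{Zhang}.
So does the idea of controlling all prefix sums of quotas through the weights
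$1/\theta_i$, which comes from that paper's weighted transportation polytope.
Counting the positive coordinates of a vertex is also classical. It is used for
the multiple-choice knapsack problem \citep{SZ}, whose relaxation has the form
of our program, and for scheduling \citep{LST}, and it is closely related to
the Shapley--Folkman lemma \citep{Starr}. Our contribution is the choice of
program, together with the observation that its one fractional quota can be
rounded up at no cost. No result on fair division is used in the proof.

\subsection{Other Related Work}

\paragraph{Exact allocations.}
Independently of Zhang, \citet{CWZ} treated the subclass with two types of
items by a geometric induction. They also start from the centroid of an MMS
partition, and they cover the case of one type of good and one type of chore.
Theorem~\ref{thm:main} extends this existence result to all personalized
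bivalued mixed instances. \citet{KI} extended the result of \citet{Feige} for
common values to instances with limits on bundle sizes.

\paragraph{Relaxed guarantees.}
Sparse solutions of linear programs also appear in recent work on general
additive valuations. \citet{LLTWZ} use a basic optimum of a program over
bundles derived from MMS partitions to obtain $(1-\varepsilon)$-MMS allocations
for large $n$. \citet{LWZ} bound the number of mixing agents in their study of
chores with disposals.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:lp} obtains
sizes and quotas from the linear program, and Section~\ref{sec:rounding} turns
them into an allocation, which establishes the theorem below.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

Appendix~\ref{sec:extensions}, which is not needed for the theorem, applies the
same argument to size limits and to unequal entitlements.

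\section{Preliminaries}\label{sec:prelim}

The agents are $[n]=\{1,\ldots,n\}$ and the items are $[m]$. We take
$n,m\ge1$, as there is nothing to prove without items. Agent $i$ has a rational
value $v_{ij}$, given in binary, for item $j$, and
$v_i(S)=\sum_{j\in S}v_{ij}$. An \emph{allocation} $A=(A(1),\ldots,A(n))$
splits all the items into $n$ disjoint, possibly empty bundles. Define
\[
\MMS_i:=\max_{A}\ \min_{c\in[n]}v_i(A(c)),
\]
and call any maximizer an \emph{MMS partition} of agent $i$. We call $A$ an
\emph{exact MMS allocation} if $v_i(A(i))\ge\MMS_i$ for all $i$.

Goods have $v_{ij}\ge0$. For chores with costs $d_{ij}\ge0$, put
$v_{ij}=-d_{ij}$. The requirement $v_i(A(i))\ge\MMS_i$ then reads
$d_i(A(i))\le\min_{A'}\max_c d_i(A'(c))$, which is the usual MMS guarantee for
chores.

\paragraph{Preferred items.}
Let $a_i:=\min_j v_{ij}$ and $b_i:=\max_j v_{ij}$. By hypothesis, every
$v_{ij}$ is $a_i$ or $b_i$; we allow $a_i=b_i$. The preferred items of agent
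$i$ form the nonempty set $H_i:=\{j:v_{ij}=b_i\}$, and
\begin{equation}\label{eq:value}
v_i(S)=a_i\,|S|+(b_i-a_i)\,|S\cap H_i|
\qquad\text{for all }S\subseteq[m].
\end{equation}
Write $\theta_i:=|H_i|$, and number the agents so that
$1\le\theta_1\le\cdots\le\theta_n$.

\paragraph{Linear programming.}
The only outside result we need is the following textbook fact; see
\citet{Schrijver}.

\begin{fact}\label{fact:lp}
Consider a linear program with rational data, whose constraints are $x\ge0$ and
$q$ linear equations, and whose feasible region is nonempty and bounded. It has
an optimal solution with at most $q$ positive coordinates (any optimal vertex),
and such a solution can be found in polynomial time.
\end{fact}

\section{A Solution with One Fractional Agent}\label{sec:lp}

For each agent $i$, fix an MMS partition $(B_{i1},\ldots,B_{in})$. Give bundle
$B_{ic}$ a variable weight $x_{ic}$, and define the agent's \emph{size} and
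\emph{quota} by
\[
s_i:=\sum_{c}x_{ic}\,|B_{ic}|,
\qquad
r_i:=\sum_{c}x_{ic}\,|B_{ic}\cap H_i|.
\]
Consider the following linear program in $x$:
\begin{equation}\label{eq:lp}
\text{minimize }\ \sum_{i}\frac{r_i}{\theta_i}
\qquad\text{subject to}\qquad
\sum_{i}s_i=m,\qquad
\sum_{c}x_{ic}=1\ \ (i\in[n]),\qquad
x\ge0.
\end{equation}
The uniform weights $x_{ic}=1/n$ give $s_i=m/n$ and $r_i=\theta_i/n$, so they
are feasible and have objective value $1$. The feasible region is bounded, so
Fact~\ref{fact:lp} provides an optimal solution with at most $n+1$ positive
weights. From now on, $s_i$ and $r_i$ refer to this solution.

\begin{lemma}\label{lem:lp}
The sizes and quotas have the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_i r_i/\theta_i\le1$;
\item $0\le r_i\le s_i$ and $a_is_i+(b_i-a_i)r_i\ge\MMS_i$ for every $i$;
\item all the $s_i$ are integers, and at most one $r_i$ is not an integer.
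\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) holds because the optimum is at most the objective value of the
uniform weights.

In part~(ii), the bounds $0\le r_i\le s_i$ are immediate from the definitions,
and \eqref{eq:value} gives
\[
a_is_i+(b_i-a_i)r_i=\sum_c x_{ic}\,v_i(B_{ic})\ge\MMS_i.
\]

For part~(iii), each of the $n$ agents has a positive weight, and there are at
most $n+1$ positive weights in all. Hence every agent, with at most one
exception, puts weight $1$ on a single bundle and so has an integral size and
quota. The size of the exceptional agent is $m$ minus the other sizes, so it is
an integer too.
\end{proof}

\section{Rounding and Picking}\label{sec:rounding}

We now round the quotas up and let the agents collect their items.

\begin{lemma}\label{lem:picking}
There is an allocation $A$ with $|A(i)|=s_i$ and $|A(i)\cap H_i|\ge r_i$ for
every agent $i$.
\end{lemma}

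\begin{proof}
For each $k\in[n]$, the order of the agents and Lemma~\ref{lem:lp}(i) give
\[
\sum_{i\le k}r_i\le\theta_k\sum_{i\le k}\frac{r_i}{\theta_i}\le\theta_k.
\]
At most one $r_i$ is fractional and $\theta_k$ is an integer, so
\begin{equation}\label{eq:prefix}
\sum_{i\le k}\lceil r_i\rceil
=\Bigl\lceil\,\sum_{i\le k}r_i\Bigr\rceil\le\theta_k.
\end{equation}

In a first pass, for $k=1,\ldots,n$, agent $k$ takes any $\lceil r_k\rceil$
unallocated items of $H_k$. She can do so because at least
$\theta_k-\sum_{i<k}\lceil r_i\rceil$ of them remain, and this is at least
$\lceil r_k\rceil$ by \eqref{eq:prefix}.

In a second pass, each agent $i$ takes any $s_i-\lceil r_i\rceil$ further
items. These numbers are nonnegative integers, since $s_i$ is an integer and
$s_i\ge r_i$. They sum to $m-\sum_i\lceil r_i\rceil$, which is exactly the
number of items left.
\end{proof}

The theorem follows from the two lemmas.

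\begin{restated}
\mainstatement
\end{restated}

\begin{proof}
Let $A$ be the allocation of Lemma~\ref{lem:picking}. Since $b_i-a_i\ge0$,
equation~\eqref{eq:value} and Lemma~\ref{lem:lp}(ii) give
\[
v_i(A(i))\ge a_is_i+(b_i-a_i)r_i\ge\MMS_i
\qquad\text{for every }i.
\]

Solving \eqref{eq:lp} and running the two passes take polynomial time, so it
only remains to compute the MMS partitions. A standard dynamic program does
this. Fix agent $i$, and let $W(k,h,\ell)$ be the largest possible value of the
worst bundle when $h\le\theta_i$ preferred items and $\ell\le m-\theta_i$ other
items are split into $k\le n$ bundles. Then $W(1,h,\ell)=b_ih+a_i\ell$, and
conditioning on the first bundle gives, for $k\ge2$,
\[
W(k,h,\ell)=\max_{0\le h'\le h,\ 0\le\ell'\le\ell}
\min\bigl\{W(1,h',\ell'),\ W(k-1,h-h',\ell-\ell')\bigr\}.
\]
Filling the table takes $O(nm^4)$ operations. Each entry is the value of a
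bundle and so has polynomial length. Tracing the maximizers back from
$W(n,\theta_i,m-\theta_i)=\MMS_i$ yields an MMS partition.
\end{proof}

\section*{AI Disclosure}
The proof and the text were produced by Claude, an AI model.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2017)]{ARSW}
H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh.
Algorithms for max-min share fair allocation of indivisible chores.
In \emph{AAAI}, 2017.

\bibitem[Babaioff et~al.(2024)]{BEF}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
\emph{Mathematics of Operations Research}, 2024. arXiv:2103.04304.

\bibitem[Budish(2011)]{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[Chen et~al.(2026)]{CWZ}
Y.~Chen, K.~J. Wong, and X.~Zhang.
Maximin share allocations for two types of items.
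arXiv:2610.19099, 2026.

\bibitem[Ebadian et~al.(2022)]{EPS}
S.~Ebadian, D.~Peters, and N.~Shah.
How to fairly allocate easy and difficult chores.
In \emph{AAMAS}, 2022. arXiv:2110.11285.

\bibitem[Feige(2022)]{Feige}
U.~Feige.
Maximin fair allocations with two item values.
Manuscript, 2022.

\bibitem[Feige and Huang(2022)]{FH}
U.~Feige and X.~Huang.
On picking sequences for chores.
arXiv:2211.13951, 2022.

\bibitem[Garg et~al.(2025)]{GHS}
J.~Garg, X.~Huang, and E.~Segal-Halevi.
Improved maximin share approximations for chores by bin packing.
In \emph{AAAI}, 2025.

\bibitem[Kinoshita and Igarashi(2026)]{KI}
H.~Kinoshita and A.~Igarashi.
Maximin shares with lower quotas.
In \emph{AAMAS}, 2026. arXiv:2602.08966.

\bibitem[Kurokawa et~al.(2018)]{KPW}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem[Lenstra et~al.(1990)]{LST}
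J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46, 1990.

\bibitem[Lin et~al.(2026a)]{LLTWZ}
Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang.
$(1-\varepsilon)$-MMS allocations.
arXiv:2611.33052, 2026.

\bibitem[Lin et~al.(2026b)]{LWZ}
Z.~Lin, X.~Wu, and S.~Zhou.
Best-of-many-worlds MMS allocation for chores with sublinear disposals.
arXiv:2611.04884, 2026.

\bibitem[Schrijver(1986)]{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Sinha and Zoltners(1979)]{SZ}
P.~Sinha and A.~A. Zoltners.
The multiple-choice knapsack problem.
\emph{Operations Research}, 27(3), 1979.

\bibitem[Starr(1969)]{Starr}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
\emph{Econometrica}, 37(1), 1969.

\bibitem[Zhang(2026)]{Zhang}
Y.~Zhang.
Exact MMS allocations under personalized bivalued valuations: Goods and chores.
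arXiv:2608.15822, 2026.

\end{thebibliography}

\appendix
\section{Size Limits and Unequal Entitlements}\label{sec:extensions}

Changing the bundles that enter \eqref{eq:lp} gives two further results. The
valuations are as in Theorem~\ref{thm:main}.

\paragraph{Size limits.}
Let $q^-,q^+$ be integers with $nq^-\le m\le nq^+$. Following \citet{KI}, admit
only allocations whose bundle sizes all lie in $[q^-,q^+]$, both as outputs and
in the definition of $\MMS_i$.

\begin{corollary}
Under these size limits, an exact MMS allocation exists and can be found in
polynomial time.
\end{corollary}

\begin{proof}
Set $W(1,h,\ell)=-\infty$ whenever $h+\ell\notin[q^-,q^+]$, so that the dynamic
program returns MMS partitions obeying the limits. Then proceed as before. The
size $|A(i)|=s_i$ is a weighted average of the numbers $|B_{ic}|$, so it also
lies in $[q^-,q^+]$.
\end{proof}

\paragraph{Unequal entitlements.}
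Now drop the size limits, and give the agents rational entitlements $e_i>0$
with $\sum_i e_i=1$. The \emph{AnyPrice share} $\APS_i$ is the largest $z$ for
which some random bundle always has value at least $z$ to agent $i$ and
contains each item with probability exactly $e_i$. The usual definitions ask
for probability at most $e_i$ for goods \citep{BEF} and at least $e_i$ for
chores \citep{FH}. They agree with ours, because adding goods or dropping
chores restores equality without lowering any value.

\begin{corollary}
An allocation with $v_i(A(i))\ge\APS_i$ for all $i$ exists and can be found in
polynomial time.
\end{corollary}

\begin{proof}
Call $(|S|,|S\cap H_i|)$ the \emph{profile} of a bundle $S$ for agent $i$.
There are at most $(m+1)^2$ profiles, and each determines a value by
\eqref{eq:value}. Let $z_i$ be the largest of these values such that
$(e_im,e_i\theta_i)$ is a convex combination of profiles of value at least
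$z_i$. The random bundle defining $\APS_i$ has expected profile
$(e_im,e_i\theta_i)$, so $z_i$ exists and $z_i\ge\APS_i$. One linear
feasibility test per candidate value computes $z_i$.

In \eqref{eq:lp}, replace the MMS partition of agent $i$ by a list with one
bundle for each profile of value at least $z_i$. The convex combinations above
form a feasible solution with $s_i=e_im$ and $r_i=e_i\theta_i$, whose objective
value is $\sum_i e_i=1$. The program still has $n+1$ equations. Hence the
proofs of Lemmas~\ref{lem:lp} and~\ref{lem:picking} apply, with this solution
in place of the uniform weights and $z_i$ in place of $\MMS_i$. By
\eqref{eq:value}, the resulting allocation satisfies
$v_i(A(i))\ge z_i\ge\APS_i$.
\end{proof}

\end{document}
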